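\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Map}{Map}
\newcommand{\Null}{\mathtt{Null}}
\newcommand{\Coord}{\mathtt{Coord}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\title{Computing maps into a sphere\\ when the dimension is part of the input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be finite simplicial sets, where $Y$ is $(d-1)$-connected and $\dim X=d+k\le 2d-2$. \v{C}adek et al.\ showed that the group $[X,Y]$ of homotopy classes of maps is computable, in polynomial time if $d$ is fixed. They asked for hardness results when $d$ varies.

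We show that the cost is governed by the \emph{stem} $k$ rather than by $d$. For $Y=S^d$ our algorithm runs in time $d^{O((k+2)^5)}|X|^{O(1)}$, which is polynomial in $d$ for each fixed stem. For arbitrary simplicial complexes in this range we obtain the bound $2^{O(d^6)}(|X|+|Y|)^{O(1)}$. Thus the problem for simplicial complexes is fixed-parameter tractable, and it is solvable in quasi-polynomial time uniformly in the dimension. Under standard assumptions, it is neither W[1]-hard nor NP-hard.

We also obtain quasi-polynomial algorithms, again uniform in the dimension, for the extension problem and the $\Z_2$-index in the stable range, and for embeddability in the whole metastable range. The last of these applies even if only the facets of the complex are listed.
\end{abstract}

\section{Introduction}

The homology groups of a finite simplicial complex can be computed in polynomial time, whatever its dimension. For homotopy groups the dimension matters a great deal. If $Y$ is simply connected, then $\pi_n(Y)$ is computable \cite{Brown}, in polynomial time for each fixed $n$ \cite{polypost}. With $n$ in the input, the problem is \#P-hard \cite{Anick,exthard}, and it is W[1]-hard with respect to $n$ \cite{Mat}.

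Here we show that this kind of hardness does not occur in the \emph{stable range}.

\heading{The problem: dependence on the dimension.}
Suppose that $Y$ is $(d-1)$-connected and $\dim X\le 2d-2$. Then the set $[X,Y]$ of homotopy classes of maps is a finitely generated Abelian group. \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Sergeraert, Vok\v{r}\'{\i}nek, and Wagner \cite{allmaps} gave an algorithm computing it. They considered a polynomial dependence on $d$ unlikely, pointing to the results just quoted and to the stable homotopy groups of spheres, and they asked for concrete hardness results with variable $d$.

\heading{Earlier results.}
For fixed $d$, the algorithm of \cite{allmaps} runs in polynomial time, and so does an algorithm for the extension problem with $\dim X\le 2d-1$ \cite{polypost}. One dimension higher the extension problem is undecidable \cite{exthard}. \v{C}adek, Kr\v{c}\'al, and Vok\v{r}\'{\i}nek \cite{CKV} treated equivariant maps, and deduced that embeddability in the metastable range is decidable in polynomial time for fixed dimensions. In these results the degree of the polynomial is allowed to depend on the dimension, and no bound on this dependence is stated.

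\heading{New results.}
We write $|X|$ for the number of nondegenerate simplices of $X$. Dimensions are given in unary, and all constants hidden in $O(\cdot)$ are absolute. For pointed $Y$, let $\{X,Y\}$ be the group of stable homotopy classes of maps $X_+\to Y$. By the Freudenthal suspension theorem, it equals $[X,Y]$ in the stable range. By the same theorem, if $Y$ is $(d-1)$-connected, $d\ge2$, and $\dim X\le 2d-1$, then a map from a subcomplex of $X$ to $Y$ extends to $X$ if and only if it extends stably.

\begin{theorem}\label{t:main}
There is an algorithm with the following input: integers $d,k\ge0$, a finite simplicial set $X$ with $\dim X\le d+k$, and a finite pointed simplicial set $Y$ with $\dim Y\le d+k+1$ and $\tilde H_i(Y)=0$ for $i<d$. It computes the isomorphism type of $\{X,Y\}$. If $\tilde H_*(Y)$ has $\beta\ge1$ homogeneous generators, the running time is
\[
\bigl((d+k+2)\beta\bigr)^{O((k+2)^5)}\,(|X|+|Y|)^{O(1)} .
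\]
In the same time one can decide whether two simplicial maps $X\to Y$ are stably homotopic, and whether a simplicial map $X_0\to Y$, where $X_0\subseteq X$, extends stably to $X$.
\end{theorem}

The condition on $\dim Y$ can always be met by passing to a skeleton. For a sphere we have $\beta=1$. Since the bound is polynomial in $d$ for fixed $k$, we can afford to work in exponentially large dimensions, and we use this to remove the dependence on $\beta$.

\begin{theorem}\label{t:fpt}
Let $Y$ be a finite $(d-1)$-connected simplicial complex, $d\ge2$, and let $X$ be a finite simplicial set with $\dim X\le2d-2$. The isomorphism type of $[X,Y]$ can be computed in time $2^{O(d^6)}(|X|+|Y|)^{O(1)}$.
\end{theorem}

A simplicial complex of dimension $d+k$ has at least $2^{d+k}$ simplices. Moreover, $x^a\le 2^x a^{O(a)}$ for $x,a\ge2$. Hence Theorem~\ref{t:main} gives the following.

\begin{cor}\label{c:qp}
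Let $X,Y$ be simplicial complexes with $N$ simplices in total, let $Y$ be $(d-1)$-connected, and let $d\ge2$ be part of the input.
\begin{enumerate}
\item[\rm(a)] For $\dim X\le2d-2$, computing $[X,Y]$ and testing homotopy take time $2^{O(\log^6N)}$. The same holds for the extension problem with $\dim X\le 2d-1$.
\item[\rm(b)] For $Y=S^d$ and $\dim X=d+k$, these problems take time $(k+2)^{O((k+2)^5)}N^{O(1)}$. This is polynomial in $N$ whenever $k\le(d/\log d)^{1/5}$.
\end{enumerate}
\end{cor}

So, for simplicial complexes, the hardness results of \cite{Anick,exthard,Mat} have no counterpart in the stable range, unless $\mathrm{FPT}=\mathrm{W[1]}$ or NP has quasi-polynomial algorithms.

\heading{$\Z_2$-index and embeddability.}
Theorem~\ref{t:main} involves no group actions. Nevertheless, another passage to a high dimension makes it applicable to equivariant maps.

\begin{theorem}\label{t:emb}
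\begin{enumerate}
\item[\rm(a)] Let $X$ be a finite simplicial set with a free $\Z_2$-action, where $\dim X\le q+k\le 2q-3$ and $k\ge0$. The existence of an equivariant map $X\to S^{q-1}$ can be decided in time $(q+2^k)^{O((k+2)^5)}|X|^{O(1)}$.
\item[\rm(b)] Let $K$ be an $n$-dimensional simplicial complex, given by a list of its facets of total length $N$, and let $\frac32(n+1)\le q\le2n$. Embeddability of $K$ in $\R^q$ can be decided in time $2^{O((2n-q+2)^6)}N^{O(1)}$, and also in time $2^{O(\log^6N)}$.
\end{enumerate}
\end{theorem}

In contrast to part (b), Corollary~\ref{c:qp} needs all simplices to be listed. The rank of $\{X,S^d\}$ is a Betti number of $X$, and computing homology from a list of facets is NP-hard \cite{AS}; see also \cite{Russold}.

\heading{What remains open.}
We do not decide whether the whole stable range admits a polynomial-time algorithm. For simplicial complexes, a dependence $2^{O(k)}$ on the stem would be needed in Corollary~\ref{c:qp}(b). A simplicial set may have very few simplices compared with its dimension, and for such inputs our bound is exponential in a power of $k$. We have not tried to optimize the exponents $5$ and $6$.

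\section{An outline of the methods and of the algorithm}

\heading{Why the dimension is cheap.}
A simplex of dimension $D+k$ has exponentially many faces, but only $(D+k)^{O(k)}$ of them have dimension at least $D$. All infinite simplicial sets in our algorithm are trivial below some dimension $D$, and we examine them only slightly above $D$. We never climb to dimension $D$ through iterated classifying spaces. Instead, we handle a principal bundle in a single step, using the fact that smash products are acyclic in the range of interest.

\heading{Parametrices.}
To compute with an infinite chain complex, we use a chain homotopy from the identity to a map of finite rank. We call it a \emph{parametrix}, and we measure it by the number of terms it produces from one simplex. Passing to the total space of a bundle multiplies this number by a controlled factor. It does not raise it to a power, and this keeps the cost singly exponential in the number of stages.

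\heading{Keeping large integers away from the Postnikov classes.}
Cocycles on $X$ may have entries with polynomially many digits. Feeding them into nonlinear operations could make the exponent of $|X|$ depend on $k$. We therefore build a Postnikov tower for the reduction of $Y$ modulo an integer $e$ that depends only on $k$. We then pull the tower back to a simplicial Abelian group that carries the integral homology of $Y$. In our range, the result is a suspension of $Y$ together with an extra summand, which we compute separately and cancel.

\heading{Outline of the algorithm.}
\begin{enumerate}
\item Suspend $Y$, reduce it modulo $e$, and construct $k$ stages of the Moore--Postnikov tower of its Hurewicz map (Section~\ref{s:tower}).
\item Compute homotopy groups of the spaces of maps from $X$ into two pullbacks of this tower (Section~\ref{s:main}).
\item Cancel the extra summand.
\end{enumerate}
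Theorems~\ref{t:fpt} and~\ref{t:emb} are then derived in Sections~\ref{s:dual} and~\ref{s:emb}.

\heading{A remark on methods.}
Parametrices are a weak form of the effective homology of Rubio and Sergeraert \cite{RS}. Our use of bar constructions in the stable range follows Dold and Puppe \cite{DP}. Postnikov classes are extracted from mapping cones as in \cite{Brown,polypost}, and the idea of replacing infinite groups by finite quotients goes back to \cite{Brown}. Exponent bounds like that in Lemma~\ref{l:exp} are classical; see \cite{Arl}. The induction in Section~\ref{s:main}, including the recursive search for nullhomotopies, is that of \cite{allmaps}, with horn filling in place of an $H$-group structure; compare \cite{RoS,FV}. Section~\ref{s:dual} uses a variant of Alexander duality, and Section~\ref{s:emb} uses the periodicity of stunted projective spaces \cite{Atiyah}. What is new is the organization of these tools so that the stated bounds hold.

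\section{Operations with chain complexes}\label{s:chains}

In Sections~\ref{s:chains}--\ref{s:main} we use the parameters
\[
\ell=k+2,\quad t=k+3,\quad D=d+t,\quad m=D+\ell,\quad e=(2\ell)!,\quad L=(d+k+2)\beta .
\]
Note that $m\le2D-1$, $m=O(L)$, and $e\le L^{O(\ell)}$. Let $\Lambda=\Z/e$.

In this section, chain complexes consist of free $\Lambda$-modules with distinguished bases. A linear map has \emph{width} at most $w$ if the image of each basis element involves at most $w$ basis elements. Bounds on widths are taken to be at least $2$, and they concern only degrees up to $m+2$.

A \emph{parametrix up to degree $r$} for a complex $C$ consists of linear maps $h\colon C_n\to C_{n+1}$ and finite sets $R_n$ of basis elements, $n\le r$, such that
\[
\varphi:=1-\partial h-h\partial
\]
maps $C_n$ into the span of $R_n$ for all $n\le r$. In these degrees $\varphi$ commutes with $\partial$. The parametrix has width at most $w$ if $h$ does and $|R_n|\le w$ for all $n$. It is a \emph{contraction} if all $R_n$ are empty. If $r$ is not mentioned, then $r=m$.

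All constructions below are given by explicit formulas. Evaluating a new parametrix on a basis element, or listing its sets $R_n$, takes a number of steps polynomial in the stated bound on its width and in the length of the encodings. Here an evaluation of a given map counts as one step.

\begin{lemma}[Extension]\label{l:ext}
Let $0\to C'\to C\to C''\to0$ be an exact sequence of complexes, split in each degree. Suppose that its maps, the splittings, and the boundary operators have width at most $b$. Parametrices up to degree $r$ for $C'$ and $C''$, of widths $w'$ and $w''$, yield one for $C$ of width $b^{O(1)}w'w''$. Two contractions yield a contraction.
\end{lemma}

\begin{proof}
Write $C=C'\oplus C''$ as graded modules, and extend the given homotopies $h',h''$ by zero on the other summand. With $\partial$ the boundary of $C$, put
\[
\psi'=1-\partial h'-h'\partial,\qquad \psi''=1-\partial h''-h''\partial,\qquad h=h''+h'\psi'' .
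\]
Then $1-\partial h-h\partial=\psi'\psi''$. The map $\psi''$ induces $\varphi''$ on $C''$, so its image lies in $C'+\operatorname{span}R''$. The map $\psi'$ restricts to $\varphi'$ on $C'$. Hence the image of $\psi'\psi''$ lies in the span of $R'$ and of the supports of the elements $\psi'(x)$, $x\in R''$. The bounds follow from these formulas.
\end{proof}

\begin{lemma}[Double complex]\label{l:double}
Let $(T_{s,n})$, $s\ge0$, $n\ge D$, be a double complex whose differentials have width at most $b$. Suppose that each column $T_{*,n}$ has a parametrix up to degree $\ell$, and that each row $T_{s,*}$ with $s\ge1$ has a contraction, all of width at most $w$. Then $T_{0,*}$ has a parametrix of width $(bw)^{O(\ell)}$. If the columns have contractions, then it is a contraction.
\end{lemma}

\begin{proof}
Let $T$ be the total complex, and filter it by $n$. Only the columns with $D\le n\le m$ are present in degrees up to $m$. So $O(\ell)$ applications of Lemma~\ref{l:ext} give a parametrix $h$ for $T$ of width $(bw)^{O(\ell)}$. In the same way, filtering by $s$ gives a contraction $c$ of $T/T_{0,*}$ up to degree $m+1$.

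Extend $c$ by zero on $T_{0,*}$. Up to degree $m+1$, the chain map $\rho=1-\partial c-c\partial$ retracts $T$ onto $T_{0,*}$. On $T_{0,*}$ we have $1-\partial\rho h-\rho h\partial=\rho\varphi$, so $\rho h$ is the required parametrix.
\end{proof}

For a pointed simplicial set $P$, let $C(P)$ be its reduced \emph{unnormalized} chain complex over $\Lambda$. Its basis consists of all simplices other than the degeneracies of the basepoint. We call $P$ \emph{reduced} if it has only one simplex in each dimension below $D$.

An $n$-simplex of a reduced $P$ is the same as a pointed map $\bar\Delta^n\to P$, where $\bar\Delta^n$ is $\Delta^n$ with its $(D-1)$-skeleton collapsed. For $n,n'\le D+O(\ell)$,
\begin{equation}\label{e:count}
\bar\Delta^n \text{ has at most } L^{O(\ell)} \text{ simplices of dimension } n'.
\end{equation}
Indeed, a simplex other than the basepoint is a nondecreasing sequence of vertices that omits $O(\ell)$ vertices and has $O(\ell)$ repetitions.

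\begin{lemma}[Smash product]\label{l:smash}
If $U$ and $V$ are reduced, then $C(U\wedge V)$ has a contraction of width $L^{O(\ell)}$.
\end{lemma}

\begin{proof}
We use acyclic models. Suppose that $h$ has been defined below degree $n\le m$, naturally in $U$ and $V$. Let $\iota$ be the diagonal $n$-simplex of $\bar\Delta^n\wedge\bar\Delta^n$. Then $\iota-h\partial\iota$ is a cycle. This space is $(2D-1)$-connected and $n\le 2D-1$, so the cycle equals $\partial x$ for some chain $x$. By (\ref{e:count}), we can find $x$ from a linear system of size $L^{O(\ell)}$. For $n$-simplices $u,v$, put $h(u,v)=(u\wedge v)_*x$.
\end{proof}

\begin{lemma}[Bar complex]\label{l:bar}
Let $V$ be a direct sum of $\rho\ge1$ cyclic groups whose orders divide $e$. The positive-degree part of the normalized bar complex of $V$ has a parametrix up to degree $\ell+1$, of width $(e\rho\ell)^{O(\ell)}$.
\end{lemma}

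\begin{proof}
Let $B$ be the normalized bar resolution of $\Lambda$ over $\Lambda[V]$, and let $B'$ be the tensor product of the periodic resolutions of the cyclic summands. Over $\Lambda$, they have standard contracting homotopies $c$ and $c'$, of widths at most $1$ and $e\rho$. In degree $s$, their boundaries have widths at most $s+1$ and $e\rho$.

Define equivariant maps $f\colon B\to B'$, $g\colon B'\to B$, and $h\colon B_*\to B_{*+1}$ as follows. In degree $0$, let $f=g=1$ and $h=0$. On free generators of positive degree, let
\[
f(x)=c'f\partial x,\qquad g(y)=cg\partial y,\qquad h(x)=c(x-gfx-h\partial x).
\]
Then $1-\partial h-h\partial=gf$. By induction, all three maps have width $((s+1)e\rho)^{O(s)}$ in degree $s$. Moreover, $B'_s$ has at most $(\rho+s)^s$ free generators. Pass to coinvariants, and let $R_s$ be the union of the supports of the images of these generators under $g$.
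\end{proof}

A \emph{section} of a principal bundle $P'\to P$ will mean a sequence of pointed maps $\sigma\colon P_n\to P'_n$ splitting the projection. It need not commute with face or degeneracy operators.

\begin{proposition}[Principal bundle]\label{p:bundle}
Let $\Gamma$ be a reduced simplicial Abelian group with $e\Gamma=0$, such that $\Gamma_n$ has at most $L^{O(\ell)}$ generators for $n\le m+2$. Let $P'\to P$ be a principal $\Gamma$-bundle with a section $\sigma$, where $P$ is reduced. A parametrix of width $w$ for $C(P)$ yields one of width $L^{O(\ell^3)}w$ for $C(P')$.
\end{proposition}

\begin{proof}
First consider the double complex with rows $C(\Gamma^{\wedge(s+1)})$, $s\ge0$, whose $n$th column is the positive-degree part of the bar complex of $\Gamma_n$. By Lemma~\ref{l:bar}, the columns have parametrices of width $L^{O(\ell^2)}$. By Lemma~\ref{l:smash}, the rows with $s\ge1$ have contractions. So Lemma~\ref{l:double} gives a parametrix of width $L^{O(\ell^3)}$ for $C(\Gamma)$.

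Identify $\Gamma$ with the fiber over the basepoint, and let $P''$ be $P'$ with this fiber collapsed to a point. We have exact sequences
\begin{equation}\label{e:two}
0\to C(\Gamma)\to C(P')\to C(P'')\to0,\qquad 0\to J\to C(P'')\to C(P)\to0 .
\end{equation}
The second is split in each degree by $\sigma$. The kernel $J$ has a basis consisting of the differences $[\sigma(y)+a]-[\sigma(y)]$, where $y\ne*$ and $0\ne a\in\Gamma$.

The group $\Gamma_n$ permutes the basis of $C(P'')_n$ freely, and the coinvariants are $C(P)_n$. The normalized bar complexes of these actions form a double complex with rows $C(P''\wedge\Gamma^{\wedge s})$, $s\ge0$. Its differential from row $1$ to row $0$ takes values in $J$, so we may replace row $0$ by $J$. The columns then have the contraction
\[
[\sigma(y)+a]-[\sigma(y)]\mapsto\sigma(y)[a],\qquad
(\sigma(y)+a)[a_1|\cdots|a_s]\mapsto\sigma(y)[a|a_1|\cdots|a_s].
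\]
Lemmas~\ref{l:smash} and~\ref{l:double} now give a contraction of $J$ of width $L^{O(\ell^2)}$. It remains to apply Lemma~\ref{l:ext}, with $b=O(m)$, to the two sequences (\ref{e:two}).
\end{proof}

We write $\bar C(P)$ for the reduced \emph{normalized} complex. It is a natural retract of $C(P)$, and in degree $n$ the inclusion is induced by
\[
(1-s_0\partial_1)(1-s_1\partial_2)\cdots(1-s_{n-1}\partial_n).
\]
For reduced $P$ we can evaluate this product in $\bar\Delta^n$, collecting terms after each factor. By (\ref{e:count}), a parametrix for $C(P)$ thus gives one for $\bar C(P)$, at the cost of a factor $L^{O(\ell)}$.

\section{Topological preliminaries}\label{s:prelim}

\heading{Simplicial Abelian groups and Postnikov stages.}
We use the standard simplicial models; see \cite{May} or \cite[Section~4]{allmaps}. A chain complex $E$ determines a simplicial Abelian group $G$, such that simplicial maps $Z\to G$ correspond to chain maps from the normalized integral chains of $Z$ to $E$. We have $G_n\cong\bigoplus_i E_i^{\binom ni}$. A special case is $K(\Pi,n)$, whose $q$-simplices are the normalized $n$-cocycles on $\Delta^q$ with values in $\Pi$.

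A normalized cocycle $\kappa\in Z^{n+1}(P;\Pi)$ defines a principal $K(\Pi,n)$-bundle $P(\kappa)\to P$. Its $q$-simplices are the pairs $(y,c)$, where $y\in P_q$, $c\in C^n(\Delta^q;\Pi)$, and $\delta c=y^*\kappa$. A section is obtained by putting $c(\tau)=(y^*\kappa)(\{0\}\cup\tau)$ for the faces $\tau$ that avoid the vertex $0$, and $c(\tau)=0$ for the others.

We recall the inductive step in the construction of a Moore--Postnikov tower \cite{polypost,CKV}. Let $\psi\colon Z\to P$ be a map of simply connected spaces, whose homotopy fiber is $(n-1)$-connected with $n$th homotopy group $\Pi$. By the relative Hurewicz theorem, the first possibly nonzero reduced homology group of the mapping cone is $H_{n+1}\cong\Pi$. A cocycle on the cone that represents this isomorphism is called \emph{fundamental}. It is a pair $(\kappa,\lambda)$ with $\psi^*\kappa=\delta\lambda$. It defines a lift $(\psi,\lambda)\colon Z\to P(\kappa)$, whose homotopy fiber is the $n$-connected cover of that of $\psi$.

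\heading{The fiber of the Hurewicz map.}
Spectra appear only in proofs. Let $\mathbb S$ be the sphere spectrum, $\pi_i^s=\pi_i\mathbb S$, and let $I$ be the fiber of $\mathbb S\to H\Z$. We write $\tau_{\le n}$ for Postnikov truncation, and $Z/e$ for the cofiber of multiplication by $e$ on $Z$.

We use two results of Cartan \cite{Cartan}. First, for $i>0$ the group $H_i(H\Z;\Z)$ is finite, and its $p$-primary part is killed by $p$ and vanishes for $i<2p-2$. Second, $\dim H_i(H\Z;\mathbb F_p)\le2^i$, as one sees from the basis of admissible monomials.

\begin{lemma}\label{l:exp}
{\rm(a)} If $Z$ is a $(D-1)$-connected finite spectrum, then $e$ kills the identity of $\tau_{\le m}(I\wedge Z)$.

{\rm(b)} The group $\pi_i^s$ is generated by at most $8^i$ elements.
\end{lemma}

\begin{proof}
The homotopy groups of $I$ and of $I\wedge Z$ are finite, so we may localize at a prime $p$. Then $H\Z\wedge I$ is a wedge of spectra $\Sigma^iH\mathbb F_p$ with $i\ge2p-3$. Hence $p$ kills the identity of $H\Z\wedge I\wedge Z'$ for every $Z'$. It follows that multiplication by $p$ on $I\wedge Z'$ factors through $I\wedge I\wedge Z'$.

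By iteration, multiplication by $p^s$ on $I\wedge Z$ factors through $I^{\wedge(s+1)}\wedge Z$. This spectrum has no homotopy below degree $D+(s+1)(2p-3)$, which exceeds $m$ for $s=\lfloor\ell/(2p-3)\rfloor$. So $p^s$ kills the truncation map $I\wedge Z\to\tau_{\le m}(I\wedge Z)$, and therefore also the identity of its target. Since $s\le\lfloor2\ell/p\rfloor$, the number $p^s$ divides $e$. This proves (a).

For (b), let $i\ge1$, so that $\pi_i^s=\pi_iI$. The tower $\cdots\to I^{\wedge2}\to I$ filters this group by subquotients of the $\mathbb F_p$-vector spaces $H_i(I^{\wedge s};\Z_{(p)})$, $1\le s\le i$. We have $\dim H_j(I;\mathbb F_p)\le2^{j+1}\le4^j$ for $j\ge1$, and this group is zero for $j\le0$. By the K\"unneth formula, each of the $2^{i-1}$ compositions of $i$ contributes at most $4^i$ to the total dimension.
\end{proof}

\section{Constructing the tower}\label{s:tower}

\heading{Reduction modulo $e$.}
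Let $S^t=\Delta^t/\partial\Delta^t$. We define a pointed simplicial set $M\supset S^t$ as follows. It has $t$-simplices $x_1,\dots,x_{e-1}$ with trivial faces, where $x_1$ is the simplex of $S^t$, and we put $x_e=*$. It has $(t+1)$-simplices $y_1,\dots,y_{e-1}$, where the faces of $y_a$ are $x_1,x_{a+1},x_a,*,\dots,*$. Then $M$ is a Moore space for $\Z/e$, with fundamental cocycle $u(x_a)=a\in\Lambda$. Put
\[
Y'=Y\wedge S^t\ \subset\ Y_e=Y\wedge M .
\]
Both spaces are $(D-1)$-connected, have dimension at most $m$, and have at most $L^{O(\ell)}|Y|$ nondegenerate simplices. Stably, $Y_e=Y'/e$.

Using the Smith normal form \cite{KB}, we compute a homology equivalence from the reduced normalized integral chains of $Y$ to a free complex of rank at most $2\beta$ that vanishes below degree $d$. Let $E$ be this complex shifted up by $t$. Let $G$ and $\bar G$ be the simplicial Abelian groups of $E$ and $E\otimes\Lambda$. They are reduced, and they have $L^{O(\ell)}$ generators in each dimension up to $m+2$.

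The Alexander--Whitney map, followed by this equivalence and by the fundamental cocycle of $S^t$ or $M$, gives a commutative square
\begin{equation}\label{e:square}
\begin{array}{ccc}
Y'&\longrightarrow&Y_e\\
\downarrow&&\phantom{\scriptstyle\psi_0}\downarrow{\scriptstyle\psi_0}\\
G&\longrightarrow&\bar G .
\end{array}
\end{equation}
The vertical maps correspond to homology equivalences of chain complexes. So they are the stable Hurewicz maps, with $G\simeq\Omega^\infty(H\Z\wedge Y')$ and $\bar G\simeq\Omega^\infty(H\Z\wedge Y_e)$. Their stable fibers are the $D$-connected spectra $F=I\wedge Y'$ and $F/e$.

Let $F'=\tau_{\le m}F$. By Lemma~\ref{l:exp}(a), the map $F'\to F'/e$ is the inclusion of a summand:
\begin{equation}\label{e:split}
F'/e\simeq F'\vee\Sigma F'.
\end{equation}
For $1\le j\le k$, let $\Pi_j$ be the $(D+j)$th homotopy group of the homotopy fiber of $\psi_0$. Since $D+k\le2D-3$, we have $\Pi_j=\pi_{D+j}(F/e)=\pi_{D+j}(F'/e)$. Hence $e\Pi_j=0$.

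The chain complex of $Y_e$ is equivalent to a free complex of rank at most $4\beta$. So the Atiyah--Hirzebruch spectral sequence for $I\wedge Y_e$ and Lemma~\ref{l:exp}(b) show that $\Pi_j$ has at most $4\beta\ell\,8^\ell\le L^{O(\ell)}$ generators.

\begin{proposition}\label{p:tower}
There is a tower $P_0=\bar G$, $P_j=P_{j-1}(\kappa_j)$, where $\kappa_j\in Z^{D+j+1}(P_{j-1};\Pi_j)$ for $1\le j\le k$, and there are successive lifts $\psi_j\colon Y_e\to P_j$ of $\psi_0$, such that the homotopy fiber of $\psi_k$ is $(D+k)$-connected. The groups $\Pi_j$ and the maps $\psi_j$ can be computed in time $L^{O(\ell^5)}|Y|^{O(1)}$. After this, each $\kappa_j$ can be evaluated on a simplex in time $L^{O(\ell^5)}$.
\end{proposition}

\begin{proof}
Along with $P_j$ we construct a parametrix for $C(P_j)$. Let $w_j$ be its width, and let $T_j$ be the time needed to evaluate it on a simplex. The simplices that occur are encoded by $L^{O(\ell)}$ bits. For $j=0$ we apply Proposition~\ref{p:bundle} to the bundle $\bar G\to*$.

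Suppose that stage $j-1$ has been constructed, and let $n=D+j$, so that $n+1\le m-1$. Let $C$ be the algebraic mapping cone of $\bar C(Y_e)\to\bar C(P_{j-1})$. Since $e\Pi_j=0$, the universal coefficient theorem gives $H_{n+1}(C)=\Pi_j$.

The complex $C$ contains $\bar C(P_{j-1})$, and the quotient has finite rank. On the quotient we use the zero homotopy. Lemma~\ref{l:ext} then gives a parametrix for $C$, whose map $\varphi$ extends that of $\bar C(P_{j-1})$. Let $C^\circ\subseteq C$ be spanned by the basis elements coming from $Y_e$, by the simplices of $\psi_{j-1}(Y_e)$, and by the elements of the sets $R_i$ with all their faces. By (\ref{e:count}), this is a subcomplex of rank $L^{O(\ell)}w_{j-1}|Y|$. It contains the image of $\varphi$.

Since $\varphi$ is homotopic to the identity of $C$, it induces an idempotent on $H_{n+1}(C^\circ)$, and the inclusion maps the image of this idempotent isomorphically onto $H_{n+1}(C)$. So we can compute $\Pi_j$, together with the map $H_{n+1}(C^\circ)\to\Pi_j$ induced by the inclusion.

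Next, we solve a linear system to find a cocycle $c\colon C^\circ_{n+1}\to\Pi_j$ that induces this map. A solution exists, namely the restriction of any fundamental cocycle. Then $c\varphi$ is a fundamental cocycle on $C$. We write it as $(\kappa_j,\lambda_j)$, and we put $\psi_j=(\psi_{j-1},\lambda_j)$.

To evaluate $\kappa_j$, we evaluate the map $\varphi$ of $\bar C(P_{j-1})$ and look up $c$ on the corresponding set $R_{n+1}$. This does not involve $Y_e$, and it takes time $(L^\ell w_{j-1})^{O(1)}T_{j-1}$. One value of the section of $P_j\to P_{j-1}$ needs $L^{O(\ell)}$ values of $\kappa_j$. Proposition~\ref{p:bundle}, with $\Gamma=K(\Pi_j,n)$, therefore gives
\[
w_j\le L^{O(\ell^3)}w_{j-1},\qquad T_j\le\bigl(L^{\ell^3}w_{j-1}\bigr)^{O(1)}\,T_{j-1}.
\]
As $j\le k$, we obtain $w_j\le L^{O(\ell^4)}$ and $T_j\le L^{O(\ell^5)}$. The remaining work at each stage is linear algebra on $C^\circ$ and the evaluation of $\varphi$ on its basis.
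\end{proof}

\heading{Recovering the integral answer.}
Let $Q_j=G\times_{\bar G}P_j$, and let $Q^0_j$ be the fiber of $P_j\to\bar G$ over $0$. These are Kan simplicial sets. The square (\ref{e:square}) and the map $\psi_k$ define a simplicial map $Y'\to Q_k$. Let $A_r$ be the group of homotopy classes of maps of spectra $\Sigma^rX_+\to F$. Since $F$ is $D$-connected and $\dim X\le D-3$, we have $A_r=0$ for $r\le3$.

\begin{lemma}\label{l:split}
There are isomorphisms, natural in $X$,
\[
\pi_t\Map(X,Q_k)\cong\{X,Y\}\oplus A_{t-1},\qquad
\pi_r\Map(X,Q_k^0)\cong A_r\oplus A_{r-1}\quad(2\le r\le t).
\]
The inclusion of $\{X,Y\}=\pi_t\Map(X,Y')$ is induced by $Y'\to Q_k$.
\end{lemma}

\begin{proof}
All these groups classify maps from complexes of dimension at most $D+k$. So they do not change if the target is altered by a map with $(D+k)$-connected fiber. Both $Y_e\to P_k$ and $Y_e\to\Omega^\infty\Sigma^\infty Y_e$ are such maps over $\bar G$. Hence we may replace $Q_k^0$ by the spectrum $F/e$, and $Q_k$ by the fiber of the composite
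\[
H\Z\wedge Y'\to\Sigma F\to\Sigma(F/e).
\]
The fiber of the first map is $Y'$. For the same reason we may replace $F$ by $F'$. By (\ref{e:split}), the second map then becomes the inclusion $\Sigma F'\to\Sigma F'\vee\Sigma^2F'$. So the fiber of the composite is the wedge of $\Sigma F'$ and the fiber of the first map. This gives the first isomorphism, and (\ref{e:split}) gives the second.
\end{proof}

\section{The main algorithm}\label{s:main}

Call a quantity \emph{moderate} if it is at most $L^{O(\ell^5)}(|X|+|Y|)^{O(1)}$. Let $\MM_j=\Map(X,Q_j)$. An $r$-simplex of $\MM_j$ is a tuple $(g,c^1,\dots,c^j)$. Its \emph{integral part} $g$ is a chain map from the normalized chains of $X\times\Delta^r$ to $E$. The $c^i$ are cochains on $X\times\Delta^r$, with values in $\Pi_i$, that satisfy
\begin{equation}\label{e:lift}
\delta c^i=(g\bmod e,\,c^1,\dots,c^{i-1})^*\kappa_i .
\end{equation}
We need only $r\le t+2$, so $|X\times\Delta^r|\le L^{O(\ell)}|X|$. A simplex is \emph{spherical} if all of its faces are trivial. A \emph{nullhomotopy} of a spherical $x$ is a simplex with faces $x,*,\dots,*$.

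\begin{proposition}\label{p:groups}
For $2\le r\le t$, we can compute in moderate time spherical simplices generating $\pi_r\MM_k$, and a complete set of relations among them. A spherical $r$-simplex of moderate bit size can be expressed in these generators in moderate time. The same holds with $Q_k^0$ in place of $Q_k$.
\end{proposition}

\begin{proof}
The case of $Q_k^0$ is obtained by setting $g=0$ throughout, so we treat only $Q_k$.

\heading{Basic operations.}
Suppose that we are given a simplex of $\MM_{j-1}$ and compatible lifts of some of its faces to $\MM_j$. Extending these to a lift of the simplex means solving the linear system (\ref{e:lift}) over $\Lambda$. This takes moderate time, including the evaluation of the right-hand side.

In particular, we can fill a horn in $\MM_j$. We fill it in the simplicial Abelian group $\MM_0$ by the usual formula \cite[\S17]{May}, and then we lift $j$ times. Horn filling implements addition and subtraction in $\pi_r\MM_j$. For addition we use the filler $s_{r-1}x+s_ry$ in $\MM_0$, and similarly for subtraction, so that the integral parts are simply added or subtracted. Integer multiples are formed by repeated doubling.

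The projection $p\colon\MM_j\to\MM_{j-1}$ is a Kan fibration. The $r$th homotopy group of its fiber over the basepoint is
\[
H_j^r=H^{D+j}(X\times\Delta^r,\,X\times\partial\Delta^r;\,\Pi_j).
\]
This group is killed by $e$, and we compute it by linear algebra. We have the exact sequence
\[
\pi_{r+1}\MM_{j-1}\xrightarrow{\ \partial\ }H_j^r\longrightarrow\pi_r\MM_j\xrightarrow{\ p\ }\pi_r\MM_{j-1}\xrightarrow{\ \partial\ }H_j^{r-1},
\]
in which $\partial$ is evaluated by one lifting.

Let $x$ be a spherical $r$-simplex of $\MM_j$, and let $b$ be a nullhomotopy of $px$. Lift $b$ to a simplex with faces $x,z,*,\dots,*$, where $z$ is not prescribed. Then $z$ lies in the fiber, and we put $o(x,b)=[z]\in H_j^r$. This is the usual obstruction class. It maps to $[x]$, and it vanishes if and only if $b$ lifts to a nullhomotopy of $x$. If we change $b$ by an element $w\in\pi_{r+1}\MM_{j-1}$, which takes one horn filling, then $o(x,b)$ changes by $\pm\partial w$.

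\heading{The induction.}
By induction on $j$ we construct generators of $\pi_r\MM_j$ for $2\le r\le t+1$. For $2\le r\le t$ we also construct the relations and two procedures: $\Null_j(x)$ finds a nullhomotopy of a nullhomotopic $x$, and $\Coord_j(x)$ expresses $[x]$ in the generators.

For $j=0$, the spherical simplices form a lattice, and so do the nullhomotopies. All the data come from Smith normal forms, and both procedures are fixed linear maps. Now let $j\ge1$.

\begin{enumerate}
\item (Generators) Let $x_1,\dots,x_s$ be the generators of $\pi_r\MM_{j-1}$. The lattice
\[
U=\Bigl\{a\in\Z^s:\sum a_i\,\partial[x_i]=0\Bigr\}
\]
contains $e\Z^s$, so it has a triangular basis $u_1,\dots,u_s$ with entries in $[0,e]$. For each $i$, form the combination of $x_1,\dots,x_s$ with coefficient vector $u_i$, and lift it to a spherical simplex $\tilde x_i$. By exactness, the $\tilde x_i$ and the generators of $H_j^r$ together generate $\pi_r\MM_j$.

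\item ($\Null_j$) Let $b=\Null_{j-1}(px)$. Since $[x]=0$, the class $o(x,b)$ lies in the image of $\partial$. We cancel it by changing $b$ by a combination of the generators of $\pi_{r+1}\MM_{j-1}$, with coefficients in $[0,e)$. Then we lift the result to a nullhomotopy of $x$.

\item ($\Coord_j$) The vector $\Coord_{j-1}(px)$ lies in $U$; write it as $\sum a_iu_i$. Then $x'=x-\sum a_i\tilde x_i$ has a nullhomotopic projection. The remaining coordinates of $x$ are those of $o(x',\Null_{j-1}(px'))$.

\item (Relations) Each listed relation of $\pi_r\MM_{j-1}$ lies in $U$; write it as $\sum a_iu_i$. As in Step~3, we express $\sum a_i\tilde x_i$ in the generators of $H_j^r$, and this gives a relation. We add the relations of $H_j^r$, and the relations $\partial w=0$ for the generators $w$ of $\pi_{r+1}\MM_{j-1}$. Modulo the relations of the first kind, every relation involves only generators of $H_j^r$. By exactness, the list is complete.
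\end{enumerate}

\heading{Running time.}
The numbers of generators and of relations grow additively with $j$, and they stay below $L^{O(\ell)}|X|$. The procedure $\Null_j$ calls $\Null_{j-1}$ once, and $\Coord_j$ calls each of $\Coord_{j-1}$ and $\Null_{j-1}$ once. So one evaluation leads to $O(\ell^2)$ calls.

It remains to bound the integers. In Step~1, the integral parts of the generators grow by a factor of at most $se$. Writing a vector in the basis $u_1,\dots,u_s$ multiplies the size of its entries by at most $(e+1)^s$. In Step~2, the integral part of the new nullhomotopy is at most $2^{O(t)}$ times the largest of those entering the horn. The recursive calls $\Null_{j-1}(px)$ in Step~2 and $\Coord_{j-1}(px)$ in Step~3 receive the integral part of $x$ unchanged.

Hence each stage adds a moderate amount to the bit lengths, and they remain moderate. So each linear combination takes a moderate number of horn fillings. The cocycles $\kappa_i$ see only residues modulo $e$, so the cost of evaluating them is that of Proposition~\ref{p:tower}.
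\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We construct the tower of Proposition~\ref{p:tower} and apply Proposition~\ref{p:groups}. By Lemma~\ref{l:split}, we obtain the isomorphism types of $A_r\oplus A_{r-1}$ for $4\le r\le t-1$, and that of $\{X,Y\}\oplus A_{t-1}$. Finitely generated Abelian groups can be cancelled from direct sums. Starting from $A_3=0$, we thus find $A_4,\dots,A_{t-1}$, and then $\{X,Y\}$. No factoring of large integers is needed, since the $A_r$ are finite groups killed by $e$.

A simplicial map $f\colon X\to Y$ gives the spherical simplex $X\times\Delta^t\to Y'\to Q_k$. By Lemma~\ref{l:split}, two maps are stably homotopic if and only if their simplices define the same element of $\pi_t\MM_k$. We can test this using the generators and relations.

Finally, let $f\colon X_0\to Y$. Since the splitting is natural, $f$ extends stably if and only if its class lies in the image of the restriction
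\[
\pi_t\Map(X,Q_k)\to\pi_t\Map(X_0,Q_k).
\]
We express this class and the restricted generators in the generators of the second group. What remains is a system of linear equations over $\Z$ of moderate size.
\end{proof}

\section{Targets with large homology}\label{s:dual}

To prove Theorem~\ref{t:fpt}, we move $Y$ to the source by Spanier--Whitehead duality. The dimension of our dual depends on the vertex degrees, so we reduce these first.

\begin{lemma}\label{l:degree}
Let $Y$ be a finite simplicial complex of dimension at most $n$, where $n\ge2$. In time $n^{O(n)}|Y|^{O(1)}$ we can construct a homotopy equivalent simplicial complex $Z$, of dimension at most $n$, in which each vertex has at most $4^{n+1}$ neighbors.
\end{lemma}

\begin{proof}
The vertices of the barycentric subdivision of $Y$ fall into classes $V_0,\dots,V_n$, and each simplex has at most one vertex in each class. Place $V_i$ among the leaves of a complete binary tree $T_i$ of depth $\lceil\log_2|Y|\rceil+1$. For a simplex $\sigma$ of the subdivision, let $T_i(\sigma)$ be the path from the root to the vertex of $\sigma$ in $V_i$, or just the root if there is no such vertex. Put
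\[
Z_\sigma=\Bigl\{x\in\prod_iT_i(\sigma):\ x_i\text{ is a leaf of }T_i\text{ for some }i\Bigr\},\qquad Z=\bigcup_\sigma Z_\sigma .
\]
An intersection of sets $Z_\sigma$ is empty if the simplices have no common vertex. Otherwise it is a union of facets of a box, all containing one corner, so it is contractible. By the nerve theorem, $Z\simeq Y$.

Direct the trees away from their roots, and give $Z$ the product triangulation. Two adjacent vertices are equal or adjacent in each coordinate, which gives the bound on the degrees. The number of simplices is at most $n^{O(n)}|Y|(\log_2|Y|+3)^{n+1}\le n^{O(n)}|Y|^2$.
\end{proof}

Color the vertices of $Z$ greedily from an ordered set $\mathcal C$ of $c=16^{n+2}$ colors, so that distinct vertices at distance at most $2$ get different colors. For $\emptyset\ne A\subseteq\mathcal C$, let $Z_A$ be the set of simplices whose set of colors is $A$. For $A\subseteq B$ the face map $Z_B\to Z_A$ is injective, because a vertex has at most one neighbor of each color.

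We define a pointed simplicial set $Z^*$. For each $\tau\in Z_A$ it has a nondegenerate simplex $\tau^*$, whose vertices are indexed by $\mathcal C\setminus A$. The face of $\tau^*$ opposite to a color $a$ is $\sigma^*$ if $\tau$ lies in some $\sigma\in Z_{A\cup\{a\}}$, and it is the basepoint otherwise. Thus $|Z^*|=|Z|+1$ and $\dim Z^*=c-2$.

\begin{lemma}\label{l:dual}
The spectrum $\Sigma^{2-c}Z^*$ is Spanier--Whitehead dual to $Z_+$.
\end{lemma}

\begin{proof}
The space $Z$ is the homotopy colimit of the sets $Z_A$, $A\ne\emptyset$. So the dual of $Z_+$ is the homotopy limit of the spectra $\prod_{Z_A}\mathbb S$, taken along the restriction maps. Since the maps $Z_B\to Z_A$ are injective, the equivalences $\bigvee_{Z_A}\mathbb S\to\prod_{Z_A}\mathbb S$ are natural in $A$, provided that on the left we use the collapse maps $(Z_A)_+\to(Z_B)_+$.

Complete this diagram to a $c$-dimensional cube by placing a point at $A=\emptyset$. The total cofiber of a $c$-cube of spectra is the $c$-fold suspension of its total fiber. Here it is therefore the $(c-1)$-fold suspension of the homotopy limit. The value at $A=\mathcal C$ is also a point, so the total cofiber is the suspension of the homotopy colimit over $A\ne\mathcal C$. That homotopy colimit is $Z^*$.
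\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fpt}]
Replace $Y$ by its skeleton of dimension $n=2d-1$, and construct $Z$ and $Z^*$. Let $W=X_+\wedge Z^*$. Then $\dim W\le(c-2)+\dim X$, and
\[
|W|\le(c+2d)^{O(d)}|X|\,|Z^*|\le2^{O(d^2)}|X|\,|Y|^{2}.
\]
Stably, $Z_+\simeq Y\vee S^0$. Since $c>2$, the basepoint of $W$ contributes nothing to $\{W,S^{c-2}\}$, and Lemma~\ref{l:dual} gives
\[
\{W,S^{c-2}\}\cong\{X,Y\}\oplus\{X,S^0\}.
\]
We compute the left-hand side by Theorem~\ref{t:main}, with $c-2=2^{O(d)}$ in place of $d$, with $k=\dim X<2d$, and with $\beta=1$. This takes time $2^{O(d^6)}(|X|+|Y|)^{O(1)}$. The same theorem gives $\{X,S^0\}$. We cancel this group, refining the invariant factors to a coprime base by greatest common divisor computations.
\end{proof}

\section{The $\Z_2$-index and embeddability}\label{s:emb}

We write $\lambda$ for the line bundle over the orbit space of a free involution. Equivariant maps $X\to S^{q-1}$ correspond to unit sections of $q\lambda$ over $B=X/\Z_2$. We use the following form of the Freudenthal theorem \cite[Part~II, \S4]{CJ}: a $q$-dimensional real vector bundle $\xi$ over a finite complex of dimension at most $2q-3$ has a nowhere zero section if and only if its stable cohomotopy Euler class $\gamma(\xi)$ vanishes. This class lies in the stable cohomotopy of the base twisted by $\xi$.

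Let $X,q,k$ be as in Theorem~\ref{t:emb}(a). Let $\mu$ be the least multiple of $2^{k+2}$ that exceeds $q$, and let $a=\mu-q$. Put $B'=(X*S^{a-1})/\Z_2$, so that $\dim B'\le\mu+k$. The classifying map of the double cover gives a map
\[
f\colon B'\to\RP^\infty\to\RP^\infty/\RP^{\mu-1}.
\]

\begin{lemma}\label{l:index}
An equivariant map $X\to S^{q-1}$ exists if and only if $f$ is stably nullhomotopic.
\end{lemma}

\begin{proof}
An equivariant map $X\to S^{q-1}$ yields an equivariant map $X*S^{a-1}\to S^{\mu-1}$. Then the classifying map deforms into $\RP^{\mu-1}$, and $f$ is nullhomotopic.

For the converse we use the ring spectrum $T=\tau_{\le k}\mathbb S$. The space $\R^\mu$ is a module over the Clifford algebra on $k+2$ generators, so $\mu\lambda$ is trivial over $\RP^{k+2}$. As $\pi_iT=0$ for $i>k$, the resulting Thom class extends to a $T$-orientation of $\mu\lambda$ over $\RP^\infty$. The Thom space of this bundle is $\RP^\infty/\RP^{\mu-1}$, and the quotient map is homotopic to the zero section. So if $f$ is stably null, then the Euler class of $\mu\lambda$ over $B'$ vanishes in twisted $T$-cohomology.

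The space $B'$ is obtained by attaching the disk bundle of $a\lambda$ over $B$ to $\RP^{a-1}$. Over $\RP^{a-1}$, the summand $a\lambda$ of $\mu\lambda=q\lambda\oplus a\lambda$ has its tautological nowhere zero section. This section defines a relative Euler class. Under excision and suspension,
\[
T^{\mu\lambda}(B',\RP^{a-1})\cong T^{q\lambda}(B),
\]
and the relative class corresponds to the image of $\gamma(q\lambda)$. The relative group injects into $T^{\mu\lambda}(B')$, because $a-1<\mu-1$. Hence $\gamma(q\lambda)$ vanishes in $T^{q\lambda}(B)$.

Since $\dim B\le q+k$, the map $\mathbb S\to T$ induces an isomorphism on this twisted group. So $\gamma(q\lambda)=0$, and the section exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:emb}(a)]
We model $\RP^\infty$ by $K(\Z_2,1)$, which has one nondegenerate simplex in each dimension. We model $S^{a-1}$ by the $(a-1)$-skeleton of its double cover. With the simplicial join, $|B'|=O(a|X|)$. A choice of one vertex in each orbit gives a $1$-cocycle on $B'$, and hence a simplicial classifying map.

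For dimension reasons, we may replace the target of $f$ by $Y=\RP^{\mu+k+1}/\RP^{\mu-1}$. We now test whether $f$ is stably homotopic to the constant map, using Theorem~\ref{t:main} with $d=\mu\le q+2^{k+2}$ and $\beta\le k+2$.
\end{proof}

For part (b) we first show that complexes with few facets are always embeddable in the metastable range.

\begin{lemma}\label{l:few}
Let $K$ be an $n$-dimensional simplicial complex with $\nu$ facets, and let $q\ge\frac32(n+1)$. If $8\ln\nu\le n+1$, then $K$ embeds linearly in $\R^q$.
\end{lemma}

\begin{proof}
We use Wendel's theorem \cite{Wendel}: $a$ independent standard Gaussian vectors in $\R^b$ fail to lie in an open linear half-space with probability $\Pr[\mathrm{Bin}(a-1,\frac12)\ge b]$.

Send the vertices of $K$ to independent standard Gaussian vectors in $\R^q$. Almost surely, the vertices of each facet are linearly independent. Let $\sigma\ne\tau$ be facets with $s$ common vertices. Their images meet only in the common face if some linear functional is zero on $\sigma\cap\tau$, positive on $\sigma\setminus\tau$, and negative on $\tau\setminus\sigma$.

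Project along the span of the common vertices, and change the signs of the vectors of $\tau\setminus\sigma$. We are then in the setting of Wendel's theorem, with $a\le2(n+1-s)$ and $b=q-s$. Since $b-a/2\ge(n+1)/2$, Hoeffding's inequality bounds the probability of failure by $\exp(-(n+1)/4)\le\nu^{-2}$. There are fewer than $\nu^2$ pairs of facets, so some choice of the vectors works for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:emb}(b)]
By Lemma~\ref{l:few}, we may assume that $n+1<8\ln N$. Then $K$ has $N^{O(1)}$ simplices. The same holds for its deleted product $X\subset K\times K$, which is the union of the products of disjoint simplices. We order the vertices of $K$ and use the product of simplicial sets, so that exchanging the factors is a free simplicial action on $X$.

Weber's theorem \cite{Weber} states that, for $2q\ge3(n+1)$, the complex $K$ embeds in $\R^q$ if and only if there is an equivariant map $X\to S^{q-1}$. We have $\dim X\le2n\le2q-3$, so part (a) applies with $k=2n-q$. Since $2^q\le N^{O(1)}$, the inequality $x^a\le2^xa^{O(a)}$ bounds the running time by $2^{O((k+2)^6)}N^{O(1)}$. Finally, $k\le n=O(\log N)$.
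\end{proof}

\end{document}
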